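# On the Complexity of Queries Beyond Existential Positive Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded-arity set of existential positive sentences is either fixed-parameter tractable or W[1]-hard, according to whether its sentences can be written with boundedly many variables. Chen conjectured in 2012 that this criterion extends to equality-free positive first-order logic. We refute the conjecture and show that no other criterion can restore a dichotomy: up to non-uniform parameterized reductions, every non-trivial problem in AW[\*] is the model checking problem of a set of equality-free positive sentences. We prove analogous universality theorems for conjunctive queries under one fixed set of tuple-generating dependencies, and for Datalog. Unless W[1] is non-uniformly tractable, each of the three languages therefore has infinitely many complexity levels strictly between tractability and W[1]-hardness. Finally, we show that the criterion fails for conjunctive queries themselves once a promise is allowed. We give a polynomial-time promise homomorphism problem with no interpolants of bounded treewidth.

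## 1 Introduction

**Background.** Which sets of queries can be evaluated efficiently? One sufficient condition has long been known: if every sentence in the set is equivalent to a sentence with $k$ variables, then evaluation is fixed-parameter tractable, at least non-uniformly. Grohe [17], building on Dalmau, Kolaitis, and Vardi [11], proved that the condition is also necessary for conjunctive queries of bounded arity. Every other such set is W[1]-hard.

Chen [6] extended this dichotomy to existential positive logic and proposed to continue with more expressive logics. He conjectured that the criterion remains correct when universal quantifiers are added, provided equality is excluded. Later results fit this picture. They include a classification of the first-order sentence sets that are closed under a syntactic "graph-like" condition [7], and a dichotomy for conjunctive queries under guarded tuple-generating dependencies (TGDs) [2]. Chen, Elberfeld, and Müller [8] note that most known tractable sets are explained by the criterion.

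The same question has been asked for *promise* problems. Given structures with a homomorphism $\mathbf A\to\mathbf B$, one must distinguish the inputs that receive a homomorphism from $\mathbf B$ from those that receive none from $\mathbf A$. Approximating the clique number is an example. Asimi, Barto, and Dalmau [1] initiated the study of these problems. They observed that tractability follows when some $\mathbf C$ of bounded treewidth satisfies $\mathbf A\to\mathbf C\to\mathbf B$, and left open whether anything else is tractable.

**Overview of results.** We first show that Chen's conjecture is false (Corollary 7). The counterexample is short, and by itself it leaves room for a dichotomy with a better criterion. Our main result closes off that possibility, for three standard extensions of existential positive logic (Theorem 5).

- *Universal quantifiers.* Sets of equality-free positive sentences over one fixed signature realize every non-trivial problem in AW[\*].
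- *Integrity constraints.* Sets of conjunctive queries, evaluated on the models of one fixed finite set of TGDs, realize every non-trivial problem in W[1].
- *Recursion.* Sets of Datalog programs over one fixed signature realize every non-trivial problem in XP.

Classifying the query sets of one of these languages thus amounts to classifying all problems in the corresponding complexity class. The last two cases deserve note. Models of TGDs are closed under products, and Datalog queries are preserved under homomorphisms. These are the two properties on which the hardness proof of [6] rests, and neither suffices for a dichotomy.

The conjecture is stated for non-uniform reductions, so we prove a Ladner-type theorem for those reductions (Theorem 9). It yields infinitely many intermediate levels in each language (Corollary 10). The non-dichotomies of Bodirsky and Grohe [5] and of Chen, Thurley, and Weyer [9] are of a different kind. They concern polynomial time, in settings where the parameterized dichotomy does hold.

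We then answer the question on promise problems (Theorem 12). We construct pairs $\mathbf A_m\to\mathbf B_m$ whose promise problem is solvable in polynomial time, although every structure between them has treewidth at least $m-1$. This example uses no negation, equality, disjunction, or constraints. We end with a negative answer, for positive sentences, to the question of [6] on polynomial time and formula size (Proposition 13).

The proofs are elementary and adapt known devices. Replacing negation and equality by new relation symbols goes back at least to Feder and Vardi [15]. The treatment of constraints follows McKenzie's encoding of first-order theories in discriminator varieties [20]. The diagonalization refines that of Ladner [19] and Schöning [23]; for strongly uniform parameterized reductions, see Downey and Fellows [12]. The use of two orders in the promise example was suggested by the permutation pattern algorithm of Guillemot and Marx [18].

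## 2 Preliminaries

**Structures.** Structures are finite and relational, and relations are given by listing their tuples. We write $\mathbf A\to\mathbf B$ if there is a homomorphism from $\mathbf A$ to $\mathbf B$. A non-empty binary word $w$ is represented by a structure $\mathbf W(w)$ on its positions, with relations First, Last, Succ, Zero, and One. We call this the *word signature*.

**Formulas.** A formula is *positive* if it is built from atoms using $\wedge,\vee,\exists,\forall$. It is *existential positive* if it also avoids $\forall$, and *primitive positive* (a conjunctive query) if it avoids $\vee$ as well. We write $\mathrm{FO}^k$ and $\mathrm{EP}^k$ for the first-order and the existential positive sentences with at most $k$ variables. The canonical query $\phi_{\mathbf A}$ of a structure $\mathbf A$ is the primitive positive sentence that holds on $\mathbf B$ exactly when $\mathbf A\to\mathbf B$.

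A *TGD* is a sentence $\forall\bar x\,(\alpha(\bar x)\to\exists\bar y\,\beta(\bar x,\bar y))$, where $\alpha$ and $\beta$ are conjunctions of relational atoms and $\alpha$ may be empty. Datalog programs have a nullary goal and use no negation, equality, or constants. Acceptance by such a program is preserved under homomorphisms.

**Treewidth.** We need two standard facts.

- Each $\mathrm{EP}^k$ sentence is equivalent to a disjunction of canonical queries of structures of treewidth less than $k$ [11, 6].
- If a family of connected sets of elements is pairwise intersecting, then every tree decomposition has a bag meeting all of them. This is the Helly property of subtrees.

**Parameterized complexity.** We use the non-uniform framework of [6]; see [16] for background. A parameterized problem $Q$ comes with a polynomial-time parameterization $\kappa$. Its *$k$th slice* is $Q_k=\{x\in Q\mid\kappa(x)=k\}$. The problem is in nuXP if each slice is decidable in polynomial time. It is in nuFPT if, for a single $c$, each slice is decidable in time $O(n^c)$. It is *non-trivial* if it has both a yes-instance and a no-instance.

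An *nuFPT reduction* consists of an exponent $c$ and, for each $k$, an $O(n^c)$-time many-one reduction for the instances with parameter $k$, whose outputs take finitely many parameter values. An *nuFPT Turing reduction* is defined likewise with oracle queries. Both kinds compose. The problem CLIQUE is W[1]-complete and lies in nuXP.

**Computational problems.** For a set $\mathcal F$ of sentences or programs, $\mathsf{MC}(\mathcal F)$ asks whether a given $\phi\in\mathcal F$ holds on a given structure. The parameter is $\phi$. For a fixed finite set $\Theta$ of TGDs, $\mathsf{MC}_\Theta(\mathcal F)$ is the restriction to models of $\Theta$; being such a model can be checked in polynomial time. We write $\mathsf{MC}(\mathrm{FO})$ for the problem of all first-order sentences on digraphs. It is complete for AW[\*], which contains the W- and A-hierarchies [16].

**Theorem 1.** *(Chen [6]) Let $\mathcal F$ be a bounded-arity set of existential positive sentences. If, for some $k$, each member is equivalent to an $\mathrm{EP}^k$ sentence, then $\mathsf{MC}(\mathcal F)$ is fixed-parameter tractable. Otherwise it is W[1]-hard under nuFPT reductions.*

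**Conjecture 2.** *(Chen [6, Conjecture 22]) Let $\mathcal F$ be a bounded-arity set of equality-free positive sentences. Unless, for some $k$, each member is equivalent to an $\mathrm{FO}^k$ sentence, $\mathsf{MC}(\mathcal F)$ is W[1]-hard or co-W[1]-hard under nuFPT reductions.*

We use two classical results of descriptive complexity.

**Theorem 3.** *(from the proof of Fagin's theorem [14]) Let $\mathcal K$ be an isomorphism-closed, polynomial-time decidable class of structures over a finite signature. There is a sentence $\theta_0$ with prefix $\forall^*\exists^*$, over a larger finite signature, such that $\mathcal K$ is the class of reducts of the finite models of $\theta_0$. Given a member of $\mathcal K$, an expansion satisfying $\theta_0$ can be computed in polynomial time.*

The expansion consists of a linear order and a computation table. The prefix is obtained by naming each subformula with a further relation symbol.

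**Theorem 4.** *(Papadimitriou [21]; Blass and Gurevich [4]) For each polynomial-time language $L$ there is a Datalog program that, for all words $w$ of length at least 2, accepts $\mathbf W(w)$ if and only if $w\in L$.*

## 3 Universality

The following is our main theorem.

**Theorem 5.** *There are a finite signature $\sigma^+$ and a finite set $\Theta$ of TGDs such that the following hold for every non-trivial parameterized problem $Q$.*

1. *If $Q$ nuFPT reduces to $\mathsf{MC}(\mathrm{FO})$, then $Q$ is nuFPT equivalent to $\mathsf{MC}(\mathcal F)$ for a set $\mathcal F$ of equality-free positive sentences over $\sigma^+$.*
2. *If $Q$ nuFPT reduces to* CLIQUE*, then $Q$ is nuFPT Turing equivalent to $\mathsf{MC}_\Theta(\mathcal F)$ for a set $\mathcal F$ of primitive positive sentences.*
3. *If $Q$ is in nuXP, then $Q$ is nuFPT equivalent to $\mathsf{MC}(\mathcal F)$ for a set $\mathcal F$ of Datalog programs over the word signature.*

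The rest of the section proves this theorem. We begin by removing negation.

Let $\sigma$ be a finite signature, and let $\sigma^+$ contain in addition a symbol $\bar R$ for each $R\in\sigma$, of the same arity. For an equality-free sentence $\phi$ over $\sigma$, obtain $\phi'$ by passing to negation normal form and replacing each $\neg R$ by $\bar R$. Define

$$\mathrm{total}=\bigwedge_{R\in\sigma}\forall\bar x\,(R\bar x\vee\bar R\bar x),\qquad \mathrm{clash}=\bigvee_{R\in\sigma}\exists\bar x\,(R\bar x\wedge\bar R\bar x),$$

$$\phi^+=\mathrm{total}\wedge(\mathrm{clash}\vee\phi').$$

The sentence $\phi^+$ is equality-free and positive.

**Lemma 6.** *Let $\mathcal F$ be a set of equality-free sentences over $\sigma$ with $\mathsf{MC}(\mathcal F)$ non-trivial. Then $\mathsf{MC}(\mathcal F)$ and $\mathsf{MC}(\{\phi^+\mid\phi\in\mathcal F\})$ are nuFPT equivalent. Moreover, if $\phi^+$ is equivalent on finite structures to an $\mathrm{FO}^k$ sentence, then so is $\phi$.*

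*Proof.* For a $\sigma$-structure $\mathbf A$, let $\hat{\mathbf A}$ interpret each $\bar R$ as the complement of $R$. Then $\mathbf A\models\phi$ if and only if $\hat{\mathbf A}\models\phi^+$. This gives one reduction. It also gives the last claim, by substituting $\neg R$ for $\bar R$ in the $\mathrm{FO}^k$ sentence.

Conversely, given a $\sigma^+$-structure $\mathbf B$, evaluate the fixed sentences total and clash. If total fails, then $\phi^+$ is false. If both hold, then $\phi^+$ is true. In these cases we output a fixed instance with the right answer. Otherwise $\mathbf B=\hat{\mathbf A}$, where $\mathbf A$ is the $\sigma$-reduct of $\mathbf B$, and we output $(\phi,\mathbf A)$. □

**Corollary 7.** *There is a set $\mathcal F$ of equality-free positive sentences over two binary symbols such that $\mathsf{MC}(\mathcal F)$ is decidable in polynomial time, but no $\mathrm{FO}^k$ contains equivalents of all its members. Hence Conjecture 2 is false unless W[1] is contained in nuFPT.*

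*Proof.* Let $\phi_k$ be the natural equality-free sentence stating that $S$ is an equivalence relation with at least $k$ classes, and put $\mathcal F=\{\phi_k^+\mid k\ge2\}$. To evaluate $\phi_k^+$, test total and clash as above, test whether $S$ is an equivalence relation, and count its classes.

The identity relations on $k-1$ and on $k$ elements satisfy the same $\mathrm{FO}^{k-1}$ sentences, by the pebble game. They disagree on $\phi_k$. By Lemma 6, $\phi_k^+$ has no equivalent in $\mathrm{FO}^{k-1}$. □

The next lemma makes the reduction from $Q$ part of the input structure, where a fixed sentence can check it. A *congruence* is an equivalence relation with which every relation is compatible.

**Lemma 8.** *There are a finite signature $\sigma$ and an equality-free $\forall^*\exists^*$ sentence $\theta$ over $\sigma$, implying that a symbol $S\in\sigma$ is a congruence, with the following property. If a non-trivial problem $Q$ nuFPT reduces to $\mathsf{MC}(\mathrm{FO})$, then there are equality-free sentences $\chi_k$ such that $Q$ is nuFPT equivalent to $\mathsf{MC}(\{\theta\wedge\chi_k\}_k)$. If $Q$ nuFPT reduces to* CLIQUE*, the $\chi_k$ can be chosen existential.*

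*Proof.* Fix a prefix-free code $\langle\cdot\rangle$. Fix also a universal machine that simulates $t$ steps of any program in $O(t^2)$ steps, where the constant depends on the program. A structure with $N$ elements over $\{\mathrm{First},\mathrm{Succ},\mathrm{Zero},\mathrm{One},\mathrm{Vert},\mathrm{Edge}\}$ is a *transcript* if the following hold.

- Succ is the successor relation of a linear order on the universe, and First holds exactly of the least element.
- Zero and One partition an initial segment, and they spell a word of the form $\langle e\rangle\langle i\rangle x$.
- The universal machine, run on program $e$ and input $x$, halts within $N$ steps with output $(i,G)$. Here $G$ is the digraph $(\mathrm{Vert},\mathrm{Edge})$, with its vertices numbered according to the order.

Transcripts can be recognized in polynomial time. Let $\theta_0$ be the sentence that Theorem 3 provides for them. It does not depend on $Q$.

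By hypothesis there is a constant $c$ such that, for each $k$, there are a program $e_k$ and sentences $\phi_1,\dots,\phi_s$ with the following property. On every input $x$, the program halts in $O(|x|^c)$ steps with an output $(i,G)$, where $i\le s$, and $G\models\phi_i$ if and only if $x\in Q_k$. When $\kappa(x)\ne k$, the program simply outputs the index of an unsatisfiable existential sentence. If $Q$ reduces to CLIQUE, all the $\phi_i$ can be taken existential.

For a word $u$, a primitive positive sentence $\mathrm{pre}_u$ says that the spelled word begins with $u$. Let $\phi_i^*$ be $\phi_i$ with its quantifiers restricted to Vert and its edges read from Edge. Put

$$\chi^0_k=\bigvee_{i=1}^s\bigl(\mathrm{pre}_{\langle e_k\rangle\langle i\rangle}\wedge\phi_i^*\bigr).$$

A model of $\theta_0$ that spells $\langle e\rangle\langle i\rangle x$ satisfies $\chi^0_k$ if and only if $e=e_k$ and $x\in Q_k$.

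This gives both reductions. Given $x$ with $\kappa(x)=k$, run $e_k$, write down a transcript of size $O(|x|^{2c})$, and expand it to a model of $\theta_0$. The exponent of the running time is independent of $k$. Conversely, given a structure and the sentence $\theta_0\wedge\chi_k^0$, test $\theta_0$, read off $e$ and $x$, and test whether $e=e_k$ and $\kappa(x)=k$. If all tests succeed, output $x$. Otherwise output a fixed no-instance of $Q$.

It remains to remove equality. Replace it throughout by a new symbol $S$. Let $\chi_k$ be the result of doing so in $\chi_k^0$. Let $\theta$ be the result for $\theta_0$, conjoined with the universal axioms stating that $S$ is a congruence. A structure satisfies $\theta\wedge\chi_k$ exactly when $S$ is a congruence and the quotient by $S$ satisfies $\theta_0\wedge\chi_k^0$. Both reductions carry over, by interpreting $S$ as equality in one direction and taking the quotient in the other. □

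*Proof.* (Proof of Theorem 5, item 1) Apply Lemma 6 to the sentence set given by Lemma 8. □

TGDs cannot express $\theta$ directly, because their models are closed under products. We therefore axiomatize a class whose members behave like products of models of $\theta$.

*Proof.* (Proof of Theorem 5, item 2) Take $\sigma$ and $\theta=\forall\bar x\exists\bar y\,\psi$ from Lemma 8, with $\psi$ quantifier-free. We consider structures that consist of:

- a non-empty set $D$ and a set $V$;
- operations $\sqcap,\sqcup,\neg,0,1$ on $V$;
- a map $[R]:D^r\to V$ for each $r$-ary symbol $R\in\sigma$.

Each operation is represented by its graph. A quantifier-free, equality-free formula $\gamma(\bar x)$ over $\sigma$ determines a term $[\gamma](\bar x)$ in the obvious way. Let $\Theta_0$ state that $D$ is non-empty, that the graphs are those of functions with the indicated domains and ranges, and the following.

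(a) $V$ is a Boolean algebra.

(b) For all $x,y\in D$ and $b\in V$ there is $z\in D$ with $b\le[S](x,z)$ and $\neg b\le[S](y,z)$.

(c) For all $\bar x$ in $D$ there is $\bar y$ in $D$ with $[\psi](\bar x,\bar y)=1$.

After unnesting the terms, each axiom has the form of a TGD whose conclusion may contain equalities. Write the existential sentence $\chi_k$ as $\exists\bar z\,\gamma_k$ with $\gamma_k$ quantifier-free. Let $\chi_k^*$ be the primitive positive sentence stating that $[\gamma_k](\bar z)=1$ for some $\bar z$ in $D$.

Let $\mathbf M$ be a finite model of $\Theta_0$. For each atom $\alpha$ of the Boolean algebra $V$, define a $\sigma$-structure $\mathbf M_\alpha$ on $D$ in which $R\bar x$ holds if and only if $\alpha\le[R](\bar x)$. By induction, $\mathbf M_\alpha\models\gamma(\bar x)$ if and only if $\alpha\le[\gamma](\bar x)$, for every quantifier-free $\gamma$. By (c), each $\mathbf M_\alpha$ satisfies $\theta$. In particular, $S$ is a congruence of $\mathbf M_\alpha$. We claim that

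$$\mathbf M\models\chi_k^*\iff\mathbf M_\alpha\models\chi_k\text{ for every atom }\alpha.\tag{1}$$

The forward direction is immediate. For the converse, choose a witness tuple $\bar z^\alpha$ in each $\mathbf M_\alpha$. We construct one tuple $\bar z$ that, for every $\alpha$, is coordinatewise $S$-equivalent to $\bar z^\alpha$ in $\mathbf M_\alpha$.

Start with an arbitrary tuple and treat the atoms in turn. To treat $\alpha$, apply (b) in each coordinate, with $b=\alpha$, with $x$ taken from $\bar z^\alpha$, and with $y$ taken from the current tuple. The new tuple is equivalent to $\bar z^\alpha$ in $\mathbf M_\alpha$. Every other atom $\beta$ satisfies $\beta\le\neg\alpha$, so in $\mathbf M_\beta$ the new tuple is equivalent to the old one. At the end, $[\gamma_k](\bar z)$ lies above every atom and hence equals $1$. This proves (1), including the case in which $V$ has no atoms.

By (1), evaluating $\chi_k^*$ on $\mathbf M$ reduces to at most $|V|$ evaluations of $\theta\wedge\chi_k$. Conversely, a model $\mathbf A$ of $\theta$ yields a model $\mathbf M$ of $\Theta_0$ with $V=\{0,1\}$ and $\mathbf M_1=\mathbf A$. Here (b) holds because $S$ is reflexive. Structures that violate $\theta$ can be rejected at once. With Lemma 8, this gives the Turing equivalence for $\Theta_0$.

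Finally, replace equality in $\Theta_0$ and in the queries by a new symbol $\approx$. Add TGDs stating that $\approx$ is a congruence on the elements that occur in some relation, and call the result $\Theta$. A model of $\Theta_0$ becomes a model of $\Theta$ when $\approx$ is interpreted as equality. The quotient of a model of $\Theta$ is a model of $\Theta_0$. Both passages take polynomial time and preserve the answers to the queries. □

For Datalog the difficulty is that a structure may superimpose many encoded inputs. A program can detect when this happens.

*Proof.* (Proof of Theorem 5, item 3) Let $\mathbf B$ be a structure over the word signature. A *run* is a sequence $b_1,\dots,b_n$ of elements of $\mathrm{Zero}\cup\mathrm{One}$ such that $\mathrm{First}(b_1)$, $\mathrm{Last}(b_n)$, and $\mathrm{Succ}(b_i,b_{i+1})$ for all $i<n$. A run spells each word obtained by choosing a label for every $b_i$. Let $L(\mathbf B)$ be the set of words spelled by runs.

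Call an element *useful* if it occurs in a run. Write $x\sim y$ if $x$ and $y$ occur at the same position of two runs, which may coincide. Both notions are definable in Datalog by reachability, on elements and on pairs respectively. Two distinct words either differ at a common position or have different lengths. Hence $|L(\mathbf B)|\ge2$ if and only if there are $x\sim y$ such that either

- $\mathrm{Zero}(x)$ and $\mathrm{One}(y)$ hold, or
- $\mathrm{Last}(x)$ holds and $y$ has a useful successor.

So a fixed Datalog program tests whether $|L(\mathbf B)|\ge2$.

Suppose that $L(\mathbf B)=\{w\}$. Each useful element then occurs at only one position, since otherwise splicing two runs would give a run of another length. Sending each useful element to its position is a homomorphism from the useful part of $\mathbf B$ to $\mathbf W(w)$, again by splicing. Any run gives a homomorphism in the other direction. Every Datalog program therefore gives the same answer on these two structures.

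Let $\Pi_k$ be the program given by Theorem 4 for the language $\{00x\mid x\in Q_k\}$. It rejects $\mathbf W(11)$, and hence rejects any structure whose relations are all empty. Let $\Pi_k'$ accept if $|L(\mathbf B)|\ge2$, or if $\Pi_k$ accepts when the input relations are restricted to useful elements.

The map $x\mapsto(\Pi'_{\kappa(x)},\mathbf W(00x))$ reduces $Q$ to $\mathsf{MC}(\{\Pi_k'\}_k)$. For the converse, determine in polynomial time, independently of $k$, whether $L(\mathbf B)$ has zero, one, or several words. If it has one, read that word from a shortest run. With several words, output a fixed yes-instance. With a single word $00x$ where $\kappa(x)=k$, output $x$. In all other cases, output a fixed no-instance. □

## 4 Non-Dichotomy

Theorem 5 already gives, for instance, a set of equality-free positive sentences that is complete for W[$t$], for each $t$. We now show that there are also infinitely many levels below W[1].

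**Theorem 9.** *Let $P$ be in nuXP but not in nuFPT. There is a problem $Q$, also in nuXP but not in nuFPT, such that $Q$ nuFPT reduces to $P$ and $P$ does not nuFPT Turing reduce to $Q$.*

**Corollary 10.** *Assume that W[1] is not contained in nuFPT. In each of the three settings of Theorem 5 there are infinitely many query sets whose model checking problems are pairwise inequivalent under nuFPT Turing reductions. None of these problems is in nuFPT, and none is W[1]-hard or co-W[1]-hard.*

*Proof.* Starting from CLIQUE, repeated use of Theorem 9 gives a strictly descending sequence of problems outside nuFPT. All of them reduce to CLIQUE. Neither CLIQUE nor its complement Turing reduces to any of them. Apply Theorem 5 to each. □

To prove Theorem 9, we switch slices of $P$ on and off according to the input length. A non-uniform reduction may use a different machine for each parameter value, so the switches of different slices have to be coordinated.

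Call a set $T\subseteq\mathbb N$ *$(k,c)$-hard* if no multitape Turing machine running in time $O(n^c)$ decides $P_k$ correctly on all inputs whose length is in $T$. Finitely many errors can be repaired by a table, so every such machine then errs on infinitely many of these inputs.

**Lemma 11.** *Let $T_1,\dots,T_m$ be decidable sets, where $T_i$ is $(k_i,c_i)$-hard. There are a set $S$, decidable in time $O(n^3)$ on the unary input $n$, and a decidable set $T'$ with the following properties.*

- *For each $i$, both $T_i\cap S$ and $T_i\cap T'$ are $(k_i,c_i)$-hard.*
- *For each $n\in T'$, the set $S$ has no element in $[\log n,2^n]$.*

*Proof.* For each $i$, enumerate all machines equipped with clocks $bn^{c_i}+b$, for $b\in\mathbb N$. Given $n$, we can compute a bound $n'>2^n$ such that, for every $i$, each of the first $n$ clocked machines errs on $P_{k_i}$ at some length in $T_i\cap[n,n')$. The search terminates by hardness. Let $r(n)$ be the number of steps used to compute such an $n'$ and write it in unary. Then $r(n)\ge n'$.

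Put $n_0=1$ and $n_{s+1}=r(n_s)$, and call $[n_s,n_{s+1})$ the $s$th block. The block containing $n$ can be found in time $O(n^3)$, by computing $n_1,n_2,\dots$ and stopping a computation once it exceeds $n$ steps.

Let $S$ be the union of the blocks with $s\equiv0\pmod4$, and let $T'$ be the union of those with $s\equiv2\pmod4$. For each $i$, each clocked machine errs at a length in $T_i$ in every sufficiently late block. This gives the first property. The second holds because an entire block separates each block of $T'$ from $S$ on either side, and $n_{s+1}>2^{n_s}$. □

*Proof.* (Proof of Theorem 9) We proceed in stages $j=1,2,\dots$. Before stage $j$ we have chosen, for each $i<j$, numbers $k_i,c_i,a_i$ and a decidable $(k_i,c_i)$-hard set $T_i$. At stage $j$ put

$$c_j=j\,(2+a_1+\dots+a_{j-1}).$$

Since $P$ is not in nuFPT, there is $k_j$ such that $T_j=\mathbb N$ is $(k_j,c_j)$-hard. Choose $a_j\ge3$ such that $P_{k_j}$ is decidable in time $O(n^{a_j})$. Apply Lemma 11 to $T_1,\dots,T_j$, obtaining sets $S_j$ and $T'$. Then replace each $T_i$ with $i\le j$ by $T_i\cap T'$.

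Define

$$Q=\{(x,j)\mid x\in P_{k_j}\text{ and }|x|\in S_j\},$$

with parameter $j$. This problem is in nuXP. It nuFPT reduces to $P$, because every $S_j$ is decidable in cubic time. It is not in nuFPT, because $S_j$ is $(k_j,c_j)$-hard and $c_j$ tends to infinity.

Suppose that $P$ nuFPT Turing reduces to $Q$. Choose an integer $d\ge1$ that bounds the exponents of both the reduction and the parameterization of $P$. Then $P_{k_d}$ is decided in time $O(n^d)$ using queries $(y,j)$ with $j\le J$, for some $J\ge d$.

Let $T$ be the set $T_d$ as it stands after stage $J$. Consider an input whose length $n$ lies in $T$ and is large enough that all queries have $|y|\le2^n$. Each query can be answered without the oracle.

- If $j<d$, answer it directly in time $O(n^{da_j})$.
- If $j\ge d$ and $|y|<\log n$, answer it directly in time polylogarithmic in $n$.
- If $j\ge d$ and $|y|\ge\log n$, answer no. Indeed, $n$ belongs to the set $T'$ of stage $j$, so $|y|\notin S_j$.

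The total time is $O(n^{c_d})$. This contradicts the $(k_d,c_d)$-hardness of $T$. □

## 5 Promise Problems

We now return to conjunctive queries on unrestricted structures. For $m\ge1$ put

$$q=m+1,\qquad\ell=m+2,\qquad t=2\ell(2q)^q.$$

The signature has two binary symbols $E_1$ and $E_2$.

The structure $\mathbf B_m$ has universe $\{0,\dots,t\}^2$. It has an $E_1$-edge from $(x,y)$ to $(x',y')$ when $x<x'$, and an $E_2$-edge when $y<y'$.

The structure $\mathbf A_m$ has elements $a_0,\dots,a_m$, elements $b_0,\dots,b_m$, and elements $p_{ij}$ for $1\le i,j\le m$. For each pair $(i,j)$ it contains four directed paths of length $\ell$, all with new inner elements:

- $E_1$-paths from $a_{i-1}$ to $p_{ij}$ and from $p_{ij}$ to $a_i$;
- $E_2$-paths from $b_{j-1}$ to $p_{ij}$ and from $p_{ij}$ to $b_j$.

We have $\mathbf A_m\to\mathbf B_m$. To see this, send $a_i$ to $(2i\ell,0)$, send $b_j$ to $(0,2j\ell)$, and send $p_{ij}$ to $((2i-1)\ell,(2j-1)\ell)$.

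**Theorem 12.** *The pairs $(\mathbf A_m,\mathbf B_m)$ have the following properties.*

1. *Every $\mathbf C$ with $\mathbf A_m\to\mathbf C\to\mathbf B_m$ has treewidth at least $m-1$. Consequently, every existential positive sentence $\psi$ with $\phi_{\mathbf B_m}\models\psi\models\phi_{\mathbf A_m}$ has at least $m$ variables.*
2. *There is an algorithm that, given $(\mathbf A_m,\mathbf B_m,\mathbf X)$, runs in polynomial time, accepts if $\mathbf B_m\to\mathbf X$, and rejects if $\mathbf A_m\not\to\mathbf X$.*

*Proof.* For the first property, let $f:\mathbf A_m\to\mathbf C$ and $g:\mathbf C\to\mathbf B_m$ be homomorphisms. Let $X_i$ be the image under $f$ of the union of the $E_1$-paths between $a_{i-1}$ and $a_i$, with $a_{i-1}$ omitted. This set is connected.

The first coordinate of $g$ increases strictly along $E_1$-edges. On $X_i$ it is therefore greater than its value at $f(a_{i-1})$ and at most its value at $f(a_i)$. So $X_1,\dots,X_m$ are pairwise disjoint. Define $Y_1,\dots,Y_m$ in the same way from $E_2$; they are likewise connected and pairwise disjoint.

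Since $f(p_{ij})\in X_i\cap Y_j$, the sets $X_i\cup Y_j$ are connected and pairwise intersecting. Every tree decomposition of $\mathbf C$ thus has a bag meeting all of them. A bag with fewer than $m$ elements would miss some $X_i$ and some $Y_j$. So the treewidth is at least $m-1$.

Now suppose that $\psi\in\mathrm{EP}^k$ lies between the two canonical queries. As $\mathbf B_m\models\psi$, some disjunct $\phi_{\mathbf C}$ of $\psi$ holds on $\mathbf B_m$, where $\mathbf C$ has treewidth less than $k$. As $\mathbf C\models\psi$, we also have $\mathbf A_m\to\mathbf C$. Hence $k\ge m$.

For the second property, the algorithm chooses the images of the $a_i$ and $b_j$ from short lists. Once these are fixed, each $p_{ij}$ can be found independently. Let $n=|X|$.

*Candidates.* For $u,v\in X$ and $r\ge1$, let $W_r(u,v)$ be the set of elements $z$ such that there are $E_1$-walks from $u$ to $z$ and from $z$ to $v$, each of length between $1$ and $r$.

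Fix $u$, $v$, and $r$ with $2\le r\le q+1$ and $W_r(u,v)\neq\emptyset$. Call a set $W_{r-1}(u',v')$ *large* if it is contained in $W_r(u,v)$ and has at least $n^{-1/q}|W_r(u,v)|$ elements. There are at most $n^2$ large sets. Among any collection of them, some element lies in a fraction at least $n^{-1/q}$. The greedy algorithm therefore finds a set $L(u,v,r)$ of size at most $n^{1/q}(2\ln n+1)$ that meets every large set.

An *$E_1$-candidate* is a $q$-tuple of elements from one list $L(u,v,r)$. There are at most $qn^3(2\ln n+1)^q$ of them. Define $E_2$-candidates in the same way.

*The algorithm.* For each $E_1$-candidate $(\alpha_0,\dots,\alpha_m)$ and each $E_2$-candidate $(\beta_0,\dots,\beta_m)$, test whether the assignment $a_i\mapsto\alpha_i$, $b_j\mapsto\beta_j$ extends to a homomorphism from $\mathbf A_m$. This requires, for each pair $(i,j)$ separately, an element with four prescribed walks of length $\ell$. Accept if some test succeeds.

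The algorithm clearly rejects when $\mathbf A_m\not\to\mathbf X$. Since

$$(2\ln n+1)^{2q}\le 4^q\,(2q)!\,e\,n\le t^{O(1)}n,$$

its running time is polynomial in $n+t$.

*Completeness.* Let $h:\mathbf B_m\to\mathbf X$ be a homomorphism. For an integer interval $J=[x,x']$, write $W_r(J)=W_r(h(x,0),h(x',0))$. This set is non-empty when $x'-x\ge2$. If $J'\subseteq J$, then $W_{r-1}(J')\subseteq W_r(J)$, since the walks can be extended by at most one edge each to the ends of $J$.

We look for an interval on which these sets have stopped shrinking. At step $s$, where $0\le s\le q-1$, we have an interval $J$ of length $2\ell(2q)^{q-s}$ and the number $r=q+1-s$, with

$$|W_r(J)|\le n^{1-s/q}.$$

We start with $s=0$ and $J=[0,t]$. Cut $J$ into $2q$ parts of equal length, and let $J_0,\dots,J_m$ be the first, third, fifth, and so on. If some $J_i$ satisfies

$$|W_{r-1}(J_i)|<n^{-1/q}|W_r(J)|,$$

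continue with $J_i$ at step $s+1$. Otherwise stop. We stop at step $q-1$ at the latest, because there the inequality would force the non-empty set $W_1(J_i)$ to have fewer than one element.

When we stop, all the sets $W_{r-1}(J_i)$ are large in $W_r(J)$. So there is an $E_1$-candidate with $\alpha_i\in W_{r-1}(J_i)$ for every $i$.

Let $x_i$ be the midpoint of the gap between $J_{i-1}$ and $J_i$. It is at distance at least $\ell$ from both intervals. Let $x$ be the left end of $J_i$. There is an $E_1$-walk from $h(x,0)$ to $\alpha_i$ of some length $\lambda$ with $1\le\lambda\le q<\ell$. For every $y$, the structure $\mathbf B_m$ has an $E_1$-walk of length $\ell-\lambda$ from $(x_i,y)$ to $(x,0)$. Hence $\mathbf X$ has an $E_1$-walk of length exactly $\ell$ from $h(x_i,y)$ to $\alpha_i$. Symmetrically, it has one from $\alpha_{i-1}$ to $h(x_i,y)$.

The same argument in the second coordinate gives an $E_2$-candidate and numbers $y_1,\dots,y_m$. For this pair of candidates the test succeeds, with $p_{ij}\mapsto h(x_i,y_j)$. □

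## 6 Discussion

Chen [6] also asked whether polynomial-time evaluation might correspond to expressibility by bounded-variable sentences of polynomial size. For positive target sentences it does not. The argument uses the connection with monotone circuits that Berkholz and Chen [3] employed for their size lower bounds.

**Proposition 13.** *There is a sequence $(\mu_n)$ of existential positive sentences over unary symbols, of size polynomial in $n$, whose model checking problem is decidable in polynomial time. Each $\mu_n$ is equivalent to an $\mathrm{EP}^1$ sentence. For each fixed $k$, every positive $\mathrm{FO}^k$ sentence equivalent to $\mu_n$ has size $n^{\Omega(\log n)}$.*

*Proof.* For $n\ge2$, with indices ranging over $1,\dots,n$, let

$$\mu_n=\exists(x_{ij})\Bigl(\bigwedge_i\bigvee_j\bigl(T(x_{ij})\wedge\exists y\,P_{ij}(y)\bigr)\wedge\bigwedge_j\bigwedge_{i\ne i'}\bigl(F(x_{ij})\vee F(x_{i'j})\bigr)\Bigr).$$

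All symbols are unary, so passing to disjunctive form and separating the variables gives an equivalent $\mathrm{EP}^1$ sentence.

Given a structure, let $G$ be the bipartite graph with an edge $ij$ whenever $P_{ij}$ is non-empty. If $T$ or $F$ is empty, then $\mu_n$ is false. If they intersect, then $\mu_n$ holds exactly when each left vertex has a neighbour. Otherwise $\mu_n$ holds exactly when $G$ has a perfect matching. Evaluation therefore takes polynomial time.

Now fix the universe $\{0,1\}$, put $T=\{1\}$ and $F=\{0\}$, and let each $P_{ij}$ be either $\emptyset$ or $\{0\}$. An equivalent positive $\mathrm{FO}^k$ sentence of size $s$ gives a monotone circuit of size $O(2^ks)$ for bipartite perfect matching, with one gate for each subformula and assignment. Razborov [22] proved that such circuits have size $n^{\Omega(\log n)}$. □

Our results mark limits of the classification programme and do not supply a new positive classification. In the three settings of Theorem 5, Corollary 10 shows that no dichotomy is available. The query sets in that corollary need not be decidable, since the choice of the numbers $k_j$ is not effective. The counterexamples in Corollary 7 and Theorem 12 are explicit.

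Two boundaries remain to be located. The first is between the guarded TGDs of [2], where a dichotomy holds, and the unrestricted TGDs of Theorem 5. Our axioms (b) and (c) generate witnesses for all tuples of elements, and we do not know whether keys and inclusion dependencies already give universality. For background on these classes of constraints, see [13]; for the related classification of quantified conjunctive formulas by their syntactic structure, see [10].

The second concerns promise problems. Theorem 12 shows that bounded treewidth is the wrong criterion there, but our diagonalization does not apply to them. It is open whether some other width measure separates the tractable promise problems from the W[1]-hard ones.
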